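# A short proof of the He–Lusztig cross-section theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix a maximal torus $T$ in a connected semisimple group over an algebraically closed field. Write $U,U^-$ for the unipotent radicals of an opposite pair of Borel subgroups containing $T$. An element $w$ of the Weyl group, with representative $\dot w$, determines an affine space $S=(U\cap\dot wU^-\dot w^{-1})\dot w$ of dimension $l(w)$ and a map

(a) $\quad U\times S\to U\dot wU,\qquad (u,z)\mapsto uzu^{-1}.$

Steinberg [St, 8.9] stated that (a) is an isomorphism when $w$ is a Coxeter element of minimal length. He and Lusztig [HL] proved this for every elliptic $w$ of minimal length in its conjugacy class. Their main theorem [HL, 3.6] is set over a commutative ring $A$, and allows a twist by an automorphism $\delta$ of the root datum and an automorphism $\chi$ of $A$. It says that the twisted map is always injective, and that it is bijective in four cases:

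- $\chi=1$;
- $A$ is a field, and $\chi$ has finite order and perfect fixed field;
- $A=\overline{\mathbf F}_q$ and $\chi(a)=a^q$;
- $A$ is finite.

We give a short proof that the map is bijective for all $A,\delta,\chi$, together with a formula for its inverse (Theorem 3.2). Only elementary facts on root systems and root subgroups are used.

**0.2.** The proof in [HL] moves $w$ by cyclic shifts [GP], [GKP], [He1] to a good element [GM]. It then constructs a left inverse by means of the braid monoid, and deduces surjectivity from theorems of Ax–Grothendieck type. The required results on Weyl groups were first checked case by case. He and Nie [HN] later proved them uniformly, using a gradient flow and the eigenspaces of $w$. Sevostyanov [Se] obtained cross-sections over $\mathbf C$ for elements defined in terms of eigenspaces. Malten [M1], [M2] placed both results in one framework, again using braids. His cross-section theorem is stated over an arbitrary base with an automorphism, so we claim no novelty for the generality of Theorem 3.2.

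The simplest earlier proof that we know is due to Nie, Tan and Yu [NTY, §3.2], who work over an algebraically closed field. For a class of elements called convex, they obtain the result directly from a filtration of $U$. An elliptic element of minimal length need not be convex, so they need three more steps: the theorem of [HN] that cyclic shifts lead to an element in good position, the convexity of such an element, and the invariance of the result under cyclic shifts [HL, 3.5].

The proof below treats the given $w$ directly. It uses no cyclic shifts, good or convex elements, eigenspace decompositions or braids, and no theorem deducing surjectivity from injectivity.

**0.3.** Take $\delta=1$ for this outline. In §1 we find a linear form $\nu$ on the span of the roots such that

(a) $\quad\nu(w\alpha)<\nu(\alpha)$ for all $\alpha>0$, and $\nu(\beta)>0$ for all $\beta>0$ with $w^{-1}\beta<0$.

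Ellipticity allows us to arrange the first condition. Minimality of the length then forces the second, by a count of local maxima as in Rolle's theorem. In §2 we attach to each $g\in U\dot wU$ a map $f_g:U\to U$. Its differential raises $\nu$, so a long enough composite of such maps is constant. In §3 we identify the fibre of 0.1(a) over $g$ with the fixed point set of $f_g$, which is therefore a single point.

Several ingredients have precedents. The conditions (a) are the case $q=1$ of the inequalities in the affineness criterion of Deligne and Lusztig [DL, 9.7]. For $q>1$ those inequalities were verified case by case, for suitably chosen elements of minimal length, in [OR] and [He2, 1.13]. The differential of $f_g$ moves roots according to the operator $\mathrm{cross}_w$ of [M1], whose nilpotence is Malten's criterion for a cross-section. Our formula for the inverse is a variant of the left inverse in [HL, 3.7]. What we believe to be new is the counting argument of 1.3, and its combination with the fixed point argument.

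**0.4.** Spaltenstein's example [HL, 0.4] shows that minimality cannot be dropped, and the failure is already visible in 0.3(a). In that example $w$ is the cycle $(1,6,4,5,2,3)$ in the Weyl group of $GL_6$. For $\alpha=e_3-e_4$ we have
$$w\alpha-\alpha=(e_1-e_3)+(e_4-e_5).$$
Both summands are positive roots made negative by $w^{-1}$, so no $\nu$ satisfies 0.3(a).

## 1. A linear form on the roots

**1.1.** We fix a reduced based root datum $\mathcal R$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be its set of roots, let $V$ be the real span of $\Phi$, and put $n=|\Phi^+|$. Let $W$ be the Weyl group, with simple reflections $s_i$ $(i\in I)$ and length function $l$. For $J\subset I$ put $W_J=\langle s_i;\,i\in J\rangle$.

Let $\delta$ be an automorphism of $\mathcal R$ permuting the simple roots. It acts on $I$ and $V$, and it acts on $W$ by $\delta(y)=\delta y\delta^{-1}$. The *$\delta$-conjugacy class* of $w\in W$ consists of the elements
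$$w_y=y^{-1}w\,\delta(y)\qquad(y\in W).$$
A class is *$\delta$-elliptic* if it meets no $W_J$ with $J\subsetneq I$ and $\delta(J)=J$.

From now on, $C$ is a $\delta$-elliptic class and $w$ is an element of minimal length in $C$. Put
$$\sigma=w\delta\in GL(V),\qquad N=\Phi^+\cap\sigma\Phi^-=\Phi^+\cap w\Phi^-,$$
so that $|N|=l(w)$. Since $y^{-1}\sigma y=w_y\delta$, the minimality of $l(w)$ gives

(a) $\quad|y\Phi^+\cap\sigma y\Phi^-|=|\Phi^+\cap w_y\Phi^-|=l(w_y)\ge|N|\quad$ *for all $y\in W$.*

**1.2.** The following fact is well known (see [He1, 7.2]).

(a) *The map $1-\sigma:V\to V$ is invertible.*

Suppose that $\sigma\xi=\xi$, and choose $y\in W$ such that $\eta=y^{-1}\xi$ is dominant. Then $w_y\delta\eta=\eta$. The dominant vectors $\delta\eta$ and $\eta$ are thus in one $W$-orbit, so they are equal, and $w_y\eta=\eta$. It follows that $J=\{i\in I;\ s_i\eta=\eta\}$ is $\delta$-stable and that $w_y\in W_J$. Ellipticity forces $J=I$. Hence $\eta=0$ and $\xi=0$, which proves (a).

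**Proposition 1.3.** *There is a linear form $\nu:V\to\mathbf R$ such that*

(i) *$\nu(\sigma\alpha)<\nu(\alpha)$ for all $\alpha\in\Phi^+$;*

(ii) *$\nu(\beta)>0$ for all $\beta\in N$.*

Condition (i) says that $\nu\circ(1-\sigma)$ is positive on $\Phi^+$. By 1.2(a), the forms with this property make up a nonempty open subset of $V^*$. Choose $\nu$ in this subset so that it vanishes on no root. We show that (ii) holds for this $\nu$.

Applying (i) to $-\alpha$ gives $\nu(\sigma\alpha)>\nu(\alpha)$ for $\alpha\in\Phi^-$. So in the step from $\alpha$ to $\sigma\alpha$, the value of $\nu$ falls if $\alpha\in\Phi^+$ and rises if $\alpha\in\Phi^-$. Thus $N$ is exactly the set of local maxima of $\nu$ along the $\sigma$-orbits:
$$N=\{\beta\in\Phi;\ \nu(\sigma^{-1}\beta)<\nu(\beta)>\nu(\sigma\beta)\}.$$
Now consider the places where $\nu$ turns from negative to positive:
$$E=\{\alpha\in\Phi;\ \nu(\sigma^{-1}\alpha)<0<\nu(\alpha)\}.$$
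The roots on which $\nu$ is positive form a positive system $y\Phi^+$ for some $y\in W$. Hence $E=y\Phi^+\cap\sigma y\Phi^-$, and $|E|\ge|N|$ by 1.1(a).

Starting from $\alpha\in E$, follow the orbit for as long as $\nu$ rises. The orbit is finite, so we stop at some $\beta=\sigma^k\alpha$, $k\ge0$, with
$$\nu(\sigma^{-1}\alpha)<0<\nu(\alpha)<\dots<\nu(\sigma^k\alpha)>\nu(\sigma^{k+1}\alpha).$$
Then $\beta\in N$ and $\nu(\beta)>0$. Moreover $\beta$ determines $\alpha$, because $k$ is the least integer $\ge0$ with $\nu(\sigma^{-k-1}\beta)<0$. We obtain an injection
$$E\hookrightarrow\{\beta\in N;\ \nu(\beta)>0\}.$$
Since $|E|\ge|N|$, the set on the right is all of $N$. This proves (ii). $\square$

## 2. Maps of the unipotent group to itself

**2.1.** Let $G$ be the pinned split reductive group scheme over $\mathbf Z$ with root datum $\mathcal R$. For a commutative ring $A$ with $1$, let $G_A$ be its group of $A$-points. (The construction of $G_A$ used in [HL] is that of [L].) We have root homomorphisms $x_\alpha:A\to G_A$ for $\alpha\in\Phi$. Those with $\alpha\in\Phi^+$ generate a subgroup $U_A$, and those with $\alpha\in\Phi^-$ generate a subgroup $U^-_A$.

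The automorphism $\delta$ induces a pinned automorphism of $G$, again written $\delta$, which preserves $U_A$ and $U^-_A$. Let $\dot w\in G_{\mathbf Z}$ be a representative of $w$, for instance the Tits representative used in [HL]. We need three standard facts (see [Ja, II.1]).

(a) *For any ordering of $\Phi^+$, the map $A^n\to U_A$, $(a_\alpha)\mapsto\prod_{\alpha\in\Phi^+}x_\alpha(a_\alpha)$, is bijective.*

(b) *$U_A\cap U_A^-=\{1\}$.*

(c) *$\dot w\,\delta(x_\alpha(a))\,\dot w^{-1}=x_{\sigma\alpha}(\pm a)$ for $\alpha\in\Phi$ and $a\in A$, with a sign depending only on $\alpha$.*

We fix an ordering of $\Phi^+$ in which the roots of $N$ come first, and use (a) as coordinates on $U_A$.

All these data are compatible with ring homomorphisms $A\to A'$. Any family of maps $A^r\to A^s$ with this compatibility is given by polynomials with integer coefficients, independent of $A$. The polynomials are obtained by evaluating the family at the point $(t_1,\dots,t_r)$ over the ring $\mathbf Z[t_1,\dots,t_r]$.

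**2.2.** Put
$$U^w_A=U_A\cap\dot wU_A^-\dot w^{-1},\qquad S_A=U_A^w\dot w,\qquad X_A=U_A\dot wU_A.$$
We recall the proof of the usual description of these sets.

(a) *The group $U^w_A$ consists of the products $\prod_{\beta\in N}x_\beta(a_\beta)$, and the map $S_A\times U_A\to X_A$, $(z,u)\mapsto z\,\delta(u)$, is bijective.*

Let $P$ be the set of these products. By 2.1(c) we have $P\subset U^w_A$, and also

(b) $\quad x_\alpha(a)\,\dot w=\dot w\,\delta(x_{\sigma^{-1}\alpha}(\pm a))\in\dot w\,\delta(U_A)\quad$ for $\alpha\in\Phi^+\setminus N$.

Together with 2.1(a), this gives $X_A=P\dot w\,\delta(U_A)$. Suppose that $v\dot w\,\delta(u)=v'\dot w\,\delta(u')$ with $v,v'\in U^w_A$ and $u,u'\in U_A$. Then
$$\dot w^{-1}v'^{-1}v\,\dot w=\delta(u'u^{-1})\in U_A^-\cap U_A=\{1\},$$
so $v=v'$ and $u=u'$. Hence the map in (a) is bijective and $P=U^w_A$, as claimed.

In particular we have coordinates $S_A\cong A^{l(w)}$ and $X_A\cong A^{l(w)+n}$, compatible with ring homomorphisms.

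**2.3.** For $g\in X_A$, we use 2.2(a) to define a map $f_g:U_A\to U_A$ by the condition
$$ug\in S_A\,\delta(f_g(u)).$$
By the uniqueness in 2.2(a), every ring homomorphism $\chi:A\to A'$ satisfies

(a) $\quad\chi\circ f_g=f_{\chi(g)}\circ\chi.$

Hence the coordinates of $f_g(u)$ are integer polynomials in those of $g$ and $u$.

Put $\psi=f_{\dot w}$. From 2.2(a),(b) we get

(b) $\quad\psi(x_\alpha(a))=1$ *if $\alpha\in N$, and* $\psi(x_\alpha(a))=x_{\sigma^{-1}\alpha}(\pm a)$ *if $\alpha\in\Phi^+\setminus N$.*

We show:

(c) *Let $u\in U_A$ and $g\in X_A$, and write $ug=v\dot w\,\delta(f_g(u))$ with $v\in U^w_A$. Then $f_g(xu)=\psi(v^{-1}xv)\,f_g(u)$ for all $x\in U_A$.*

Indeed, since $vS_A=S_A$, we have
$$xug=v\,(v^{-1}xv)\dot w\,\delta(f_g(u))\in S_A\,\delta\bigl(\psi(v^{-1}xv)\,f_g(u)\bigr).$$

**Proposition 2.4.** *For any $A$ and any $g_1,\dots,g_n\in X_A$, the map $F=f_{g_n}\circ\dots\circ f_{g_1}:U_A\to U_A$ is constant.*

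The coordinates of $F(u)$ are integer polynomials in the coordinates of $u,g_1,\dots,g_n$, and these polynomials do not depend on $A$. It is enough to show that the coordinates of $u$ do not occur in them. This can be checked over $\mathbf C$, so we may assume that $A=\mathbf C$.

Let $\mathfrak u=\bigoplus_{\alpha\in\Phi^+}\mathfrak u_\alpha$ be the Lie algebra of $U_{\mathbf C}$. Take $\nu$ as in 1.3, and list the positive roots as $\gamma_1,\dots,\gamma_n$ with $\nu(\gamma_1)\ge\dots\ge\nu(\gamma_n)$. Put
$$\mathfrak u_k=\mathfrak u_{\gamma_1}\oplus\dots\oplus\mathfrak u_{\gamma_k},$$
so that $\mathfrak u_0=0$ and $\mathfrak u_n=\mathfrak u$.

For a morphism $f:U_{\mathbf C}\to U_{\mathbf C}$ and $u\in U_{\mathbf C}$, let $D_uf\in\operatorname{End}(\mathfrak u)$ be the differential at $1$ of $x\mapsto f(xu)f(u)^{-1}$. The chain rule reads $D_u(f'\circ f)=D_{f(u)}f'\circ D_uf$. We show:

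(a) *$D_uf_g(\mathfrak u_k)\subset\mathfrak u_{k-1}$ for all $u\in U_{\mathbf C}$, $g\in X_{\mathbf C}$ and $1\le k\le n$.*

By 2.3(c) we have $D_uf_g=D_1\psi\circ\operatorname{Ad}(v^{-1})$ for some $v\in U^w_{\mathbf C}$. We consider the two factors in turn.

By 2.2(a), $v^{-1}$ is a product of elements $x_\beta(a)$ with $\beta\in N$. The operator $\operatorname{Ad}(x_\beta(a))-1$ sends $\mathfrak u_\alpha$ into the sum of the root spaces $\mathfrak u_{\alpha+j\beta}$ with $j\ge1$. Since $\nu(\alpha+j\beta)>\nu(\alpha)$ by 1.3(ii), it follows that $\operatorname{Ad}(v^{-1})$ preserves $\mathfrak u_k$.

By 2.3(b), $D_1\psi$ kills $\mathfrak u_\alpha$ for $\alpha\in N$, and sends $\mathfrak u_\alpha$ to $\mathfrak u_{\sigma^{-1}\alpha}$ for $\alpha\in\Phi^+\setminus N$. In the second case $\sigma^{-1}\alpha\in\Phi^+$, so $\nu(\sigma^{-1}\alpha)>\nu(\alpha)$ by 1.3(i). Hence $D_1\psi(\mathfrak u_k)\subset\mathfrak u_{k-1}$. This proves (a).

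By (a) and the chain rule, $D_uF=0$ for every $u$. A polynomial map $\mathbf C^n\to\mathbf C^n$ whose differential vanishes everywhere is constant. $\square$

## 3. The main result

**3.1.** Let $A$ be a commutative ring with $1$, and let $\chi$ be an automorphism of $A$. The induced automorphism $\chi$ of $G_A$ commutes with $\delta$, fixes $\dot w$, and preserves $U_A$, $S_A$ and $X_A$. Put $\pi=\delta\chi$. The map studied in [HL, 3.6] is
$$\Xi^w_A:U_A\times U^w_A\dot w\to U_A\dot wU_A,\qquad(u,z)\mapsto uz\,\pi(u)^{-1}.$$

**Theorem 3.2.** *Let $w$ have minimal length in a $\delta$-elliptic $\delta$-conjugacy class of $W$. Then $\Xi^w_A$ is bijective for every $A$ and every $\chi$. Its inverse sends $g$ to $(h^{-1},\,hg\,\pi(h)^{-1})$, where*
$$h=\bigl(\chi^{-n}\circ f_{\chi^{n-1}(g)}\circ\dots\circ f_{\chi(g)}\circ f_g\bigr)(1).$$

Fix $g\in X_A$. The points of the fibre of $\Xi_A^w$ over $g$ are the pairs $(h^{-1},hg\,\pi(h)^{-1})$ for which $h\in U_A$ and $hg\in S_A\,\delta(\chi(h))$. By the definition of $f_g$, the last condition says that $f_g(h)=\chi(h)$. So the fibre is in bijection with the set of fixed points of
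$$\varphi=\chi^{-1}\circ f_g:U_A\to U_A.$$
Repeated use of 2.3(a) gives
$$\varphi^n=\chi^{-n}\circ f_{\chi^{n-1}(g)}\circ\dots\circ f_{\chi(g)}\circ f_g,$$
which is constant by 2.4. Let $h=\varphi^n(1)$ be its value. Then $\varphi(h)=\varphi^n(\varphi(1))=h$, and any fixed point $h'$ of $\varphi$ satisfies $h'=\varphi^n(h')=h$. Thus $h$ is the unique fixed point of $\varphi$. $\square$

**3.3.** Theorem 3.2 contains all five parts of [HL, 3.6]. The formula for the inverse also gives the complements [HL, 3.12, 3.13]. Put $m=l(w)+n$, and regard $\Xi^w_A$ as a map $A^m\to A^m$ using the coordinates of 2.1 and 2.2.

(a) *If $\chi=1$, then $\Xi^w_A$ and its inverse are given by integer polynomials independent of $A$. Hence $\Xi_A^w$ induces an automorphism of the $A$-algebra $A[t_1,\dots,t_m]$. If $A$ is an algebraically closed field, $\Xi^w_A$ is an isomorphism of varieties.*

Indeed, both maps commute with ring homomorphisms, so they are polynomial by 2.1. They are mutually inverse over every ring, in particular over $\mathbf Z[t_1,\dots,t_m]$.

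(b) *If $A=\overline{\mathbf F}_q$ and $\chi(a)=a^q$, then $\Xi^w_A$ is a bijective morphism, and its inverse is a morphism followed by $\chi^{-n}$.*

Indeed, $\chi$ is now a morphism, and the formula in 3.2 shows that $\chi^n\circ(\Xi_A^w)^{-1}$ is one too.

Finally, return to the setting of 0.1, where $\delta=1$, $\chi=1$ and the representative of $w$ is arbitrary. By 1.2(a), the endomorphism $t\mapsto t\dot wt^{-1}\dot w^{-1}$ of $T$ has finite kernel, so it is surjective. Every representative of $w$ is therefore $T$-conjugate to the one chosen in 2.1. Since $T$ normalizes $U$ and $U\cap\dot wU^-\dot w^{-1}$, it follows from (a) that 0.1(a) is an isomorphism for every representative.
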